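# Smooth multi-scale backgrounds on the baryonic branch of cascading gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct smooth, source-free, $\mathcal N=1$ backgrounds of type-IIB supergravity in which the VEVs of operators of dimension 2, 3 and 6 are independent parameters. The known backgrounds with this property are built on the conifold and are singular in the IR. We replace the deformed conifold by a general asymptotically conical Calabi–Yau threefold with flux. We show that the wrapped-D5 system then has smooth solutions, given by a convergent series in the baryonic parameter, and we rotate them. Each compact four-cycle supplies a modulus that first enters the unwarped metric at order $r^{-6}$, and the resulting dimension-6 VEV obeys an exact sum rule. In an infinite class of examples this VEV can be made arbitrarily large compared with the gaugino condensates. All the backgrounds have cascade asymptotics and bounded curvature, and they confine.

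## I. Introduction

The Klebanov–Strassler (KS) solution [1], the wrapped-D5 solution [2] and the baryonic branch that connects them [3] are smooth duals of confining gauge theories. Walking dynamics, and related ideas about electroweak symmetry breaking, call for backgrounds in which several condensates form at widely separated scales [4].

Elander, Gaillard, Núñez and Piai [5] took a step in this direction. They applied the rotation of [6,7] to the walking solutions of [4]. The result has the UV behaviour of the baryonic branch, with VEVs of dimension 2 and 3, together with a free VEV of dimension 6 that sets a new scale $\rho_*$. The price is an IR singularity, at which the square of the Riemann tensor diverges. A background with these VEVs that is both UV complete and IR smooth was the stated goal of [5], and it was left open.

Later work points to an obstruction on the conifold. The dimension-6 deformation of KS itself has a singularity of the same kind [8]. The smooth symmetric solutions of the wrapped-D5 system have recently been constructed rigorously [9,10]. They live on the deformed conifold and have no free dimension-6 parameter. There is no smooth symmetric solution with flux on the resolved conifold, or on the resolution of its $\mathbb Z_2$ quotient [9]. Even without symmetry, the only smooth Calabi–Yau spaces asymptotic to the conifold are its deformation and its small resolution [11, Theorem C].

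We therefore change the cone, guided by two known facts. In conformal theories, a dimension-6 VEV corresponds to blowing up a compact four-cycle [12,13]. Also, some toric cones can be deformed so that a singularity survives [14]. Such geometries were proposed as warped throats in [15,16], at the level of toric diagrams and quivers. Resolving the surviving singularity gives a manifold with both a three-cycle to carry the flux and a four-cycle to carry the VEV.

Our result is the following. Let $X$ be any asymptotically conical Calabi–Yau threefold, with link $Y$ and compact divisors $D_1,\dots,D_g$. Choose a non-zero flux class in the image of $H^3(X,\mathbb R)\to H^3(Y,\mathbb R)$. Let $\tau\in\mathbb R^g$ parametrize the blow-up modes, in the open convex set $\mathcal K$ defined in Section II.E.

- For every $\tau\in\mathcal K$ and $0<u<u_0(\tau)$ there is a smooth, source-free, $\mathcal N=1$ background with this flux. The parameter $u$ is the dimension-2 VEV of the baryonic branch.
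- The warp factor falls as $r^{-4}\log r$, so there is no dimension-8 deformation. The curvature is bounded and the quark–antiquark potential is asymptotically linear.
- Changing $\tau$ at fixed $u$ leaves the dimension-2 and dimension-3 VEVs fixed. It changes the dimension-6 VEV $v_6$ according to the exact sum rule (17).
- For an infinite class of $X$ the flux can be quantized, and the ratio of $v_6$ to the squared gaugino condensates can be made arbitrarily large.

To our knowledge these are the first smooth backgrounds with the three independent VEVs of [5]. They are also the first asymptotically conical non-Kähler solutions of the wrapped-D5 system on manifolds with compact divisors. We do not resolve the singularity of [5] on the conifold itself, and our solutions are not in closed form. The method, perturbation of a Kähler metric by the implicit function theorem, has been used for compact heterotic backgrounds [17].

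Section II reviews the equations and constructs the solutions. Section III extracts the VEVs from the UV expansion, and Section IV treats the IR and the Wilson loop. Section V lists what remains open. Three technical arguments are given in the appendices.

## II. A class of smooth solutions of the wrapped-D5 system

### A. Wrapped-D5 system

We set $\alpha' g_s=1$, and write $d^c=i(\bar\partial-\partial)$ and $\Delta=dd^*+d^*d$. Let $X$ be a complex threefold with a nowhere-vanishing holomorphic three-form $\Omega$. Let $J$ be a positive $(1,1)$-form, with metric $ds_J^2$. The Einstein-frame metric $e^{\Phi/2}(dx_{1,3}^2+ds_J^2)$, the dilaton $\Phi$ and the flux $d^cJ$ form an $\mathcal N=1$ solution if [7,9]

$$
e^{4\Phi}=\text{const}\cdot\frac{i\,\Omega\wedge\bar\Omega}{J^3},\qquad d\big(e^{2\Phi}J\wedge J\big)=0,\qquad dd^cJ=0 . \tag{1}
$$

With $SU(2)\times SU(2)$ symmetry these reduce to the master equation used in [5]. They imply the dilaton equation [9, Section 2.1]

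$$
\Delta_J\,e^{2\Phi}=-e^{2\Phi}\,|d^cJ|^2 . \tag{2}
$$

### B. Rotation

The rotation [6,7] maps any solution of (1) with $k_2e^{\Phi}<1$ to an $\mathcal N=1$ solution that also has $H_3$ and $F_5$. It needs no isometry. We use it in the form and conventions of [5, Appendix A], with $\Phi\to0$ at infinity and the tuned value $k_2=1$.

If $J$ solves (1), so does $J/u$ for any constant $u>0$. We rotate $J/u$ and rescale $x^\mu\to\sqrt u\,x^\mu$. This gives

$$
\begin{aligned}
ds^2&=e^{\Phi/2}\big(h^{-1/2}dx_{1,3}^2+h^{1/2}ds_J^2\big), & e^{2\Phi}&=1-u^2h,\\
F_3&=u^{-1}d^cJ,\qquad H_3=-e^{2\Phi}*_JF_3, & F_5&=-(1+*_{10})\,\mathrm{vol}_4\wedge dh^{-1}.
\end{aligned}\tag{3}
$$

Here $H_3=\pm u^{-1}d(e^{2\Phi}J)$ is exact. Equation (2) becomes

$$
\Delta_Jh=e^{2\Phi}|F_3|_J^2 . \tag{4}
$$

### C. Asymptotically conical geometries

An asymptotically conical (AC) Calabi–Yau threefold $(X,\omega,\Omega)$ is a complete Ricci-flat Kähler manifold whose end is identified with that of a Calabi–Yau cone $C=\mathbb R_+\times Y$. The metric and complex structure differ from those of $C$ by $O(r^{-\nu})$, for some $\nu>0$. The contact form $\vartheta=d^c\log r$ and the link satisfy

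$$
\omega_C=\tfrac12d(r^2\vartheta),\qquad \vartheta\wedge(\tfrac12d\vartheta)^2=2\,\mathrm{vol}_Y,\qquad \mathrm{Ric}_Y=4g_Y .
$$

The symbol $O(r^\beta)$ refers to norms in the cone metric, and each derivative lowers $\beta$ by one. We write $C^k_\beta$ for the corresponding weighted Hölder space $C^{k,\alpha}_\beta$. The number $\delta>0$ is always taken sufficiently small.

In a radially parallel frame, the Laplacian on forms on the cone is

$$
\Delta_C=-\partial_r^2-5r^{-1}\partial_r+r^{-2}S,
$$

with $S$ self-adjoint on $Y$. The rates $\lambda$ of homogeneous harmonic forms, which we call roots, solve $\lambda(\lambda+4)=\mu$ for an eigenvalue $\mu$ of $S$. Logarithms can occur only at $\lambda=-2$. We use two standard results [18].

**(a)** If $\beta$ is not a root, $\Delta:C^{k+2}_\beta\to C^k_{\beta-2}$ is Fredholm. Its cokernel is dual to the kernel at weight $-4-\beta$. Across a root, the index jumps by the number of harmonic forms of that rate on $C$, counting logarithmic ones.

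**(b)** Let $\sigma\in C^{k+2}_\beta$ and $\Delta\sigma\in C^k_{\beta'-2}$, where $\beta'<\beta$ are not roots. If there is no root between them, then $\sigma\in C^{k+2}_{\beta'}$. If there is exactly one, and $\beta-\beta'<\nu$, then $\sigma$ is a harmonic form on $C$ of that rate plus an element of $C^{k+2}_{\beta'}$. Both pieces are bounded linear functions of $(\sigma,\Delta\sigma)$.

For functions and one-forms, Ricci-flatness gives $\Delta=\nabla^*\nabla$. Hence $S\ge0$, and there are no roots in $(-4,0)$. A decaying harmonic function or one-form vanishes by the maximum principle. Together with (a), this gives:

**(c)** On functions and one-forms, $\Delta:C^{k+2}_\beta\to C^k_{\beta-2}$ is an isomorphism for $-4<\beta<0$.

### D. The flux

Appendix A shows that, for every class in the image of $H^3(X,\mathbb R)\to H^3(Y,\mathbb R)$, there is a real primitive $(1,1)$-form $\eta$ on $X$ with

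$$
d^*\eta=0,\qquad dd^c\eta=0, \tag{5}
$$

$$
\eta=b\log r+b'+O(r^{-2-\delta}),\qquad d^c\eta=\vartheta\wedge b+O(r^{-3-\delta}). \tag{6}
$$

Here $b$ and $b'$ are harmonic two-forms on $Y$, and $[\vartheta\wedge b]$ is the given class. We fix one such $\eta$, with $b\neq0$.

### E. Seed solutions

Let $\kappa_i$ be a closed, compactly supported $(1,1)$-form Poincaré dual to $-D_i$, obtained as a curvature form of $\mathcal O(-D_i)$. Put $\kappa_\tau=\sum_i\tau_i\kappa_i$. Define $\mathcal K$ as the set of $\tau$ for which $\omega+\kappa_\tau+dd^c\psi>0$ for some compactly supported function $\psi$. This set is open and convex, and it contains $0$.

On an AC Kähler threefold, the Monge–Ampère equation $(\omega'+dd^c\varphi)^3=e^f\omega'^3$ with $f\in C^\infty_\beta$ and $-6<\beta<-2$ has a unique solution $\varphi\in C^\infty_{\beta+2}$ [20, Theorem 2.1]. So each $\tau\in\mathcal K$ gives a unique Calabi–Yau metric

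$$
\omega_\tau=\omega+\kappa_\tau+dd^c\varphi_\tau,\qquad \omega_\tau^3=\omega^3,\qquad \varphi_\tau\in C^\infty_{-3/2}. \tag{7}
$$

The linearization of (7) is the scalar Laplacian. By (c) and the implicit function theorem, $\varphi_\tau$ depends continuously on $\tau$.

Our ansatz, with $a$ a real one-form, is

$$
J=\omega+\kappa_\tau+u\,\eta+(da)^{1,1},\qquad e^{4\Phi}=\omega^3/J^3 . \tag{8}
$$

The first and third equations in (1) hold identically. The form $d^c(da)^{1,1}$ is exact, so $[F_3]=[d^c\eta]$ for all $u$ and $\tau$. It remains to solve

$$
d\Psi(J)=0,\qquad \Psi(J)\equiv e^{2\Phi}J\wedge J . \tag{9}
$$

*Linearization.* Decompose a real two-form as $F=F_0+F_++fJ$, with $F_0$ primitive of type $(1,1)$ and $F_+$ of type $(2,0)+(0,2)$. Under $J\to J+F^{1,1}$, the factor $e^{2\Phi}$ changes at first order by $-\tfrac32fe^{2\Phi}$. Therefore $\Psi$ changes by $e^{2\Phi}(2J\wedge F_0+\tfrac12fJ^2)$. Since $*_JF=-J\wedge F_0+J\wedge F_++\tfrac12fJ^2$, we obtain

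$$
\Psi'(J)\,F^{1,1}=e^{2\Phi}\,\big(J\wedge F-*_JF\big). \tag{10}
$$

Around a Calabi–Yau metric, the linearization of (9) in $a$ is thus the Maxwell operator $a\mapsto-d*da$.

*Function spaces.* Write $\Psi(\omega+\sigma)=\omega^2+L(\sigma)+Q(\sigma)$, with $L$ linear and $Q$ vanishing to second order. The map $\Psi$ is pointwise real-analytic on positive forms. Hence $Q$ is an analytic map from $\{\sigma\in C^1_{-7/4}:\omega+\sigma>0\}$ to $C^1_{-7/2}$.

Let $\mathcal X$ be the space of $a\in C^2_{-5/2}$ with $d^*a=0$ in the metric $\omega$. Let $\mathcal Y$ be the space of weakly closed five-forms in $C^0_{-9/2}$. We have $\eta\in C^1_{-7/4}$, and $L(\eta)=-2*\eta$ is closed by (5). It follows that

$$
\mathcal F(u,\tau,a)=d\Psi(J)=dL(\kappa_\tau)-d*da+dQ(J-\omega) \tag{11}
$$

is an analytic map into $\mathcal Y$ wherever $J>0$. It vanishes at $(0,\tau,d^c\varphi_\tau)$. This point is in the domain, because $d^c$ of a function is co-closed on a Kähler manifold.

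*Invertibility.* At this point the derivative of $\mathcal F$ in $a$ is $-d*_\tau da$, where $*_\tau$ refers to $\omega_\tau$. By (c) for functions, any $a\in C^2_{-5/2}$ can be made co-closed, for either $\omega$ or $\omega_\tau$, by a unique gauge transformation $a\to a+d\psi$ with $\psi\in C^3_{-3/2}$. We may therefore work in the gauge $d^*_\tau a=0$.

In that gauge the operator is $\Delta_\tau$, up to a Hodge star, and it is injective by (c). Given a co-closed one-form $j\in C^0_{-9/2}$, use (c) to solve $\Delta_\tau a=j$. Then $d_\tau^*a$ is harmonic and decays, so it vanishes. The derivative is therefore an isomorphism $\mathcal X\to\mathcal Y$.

*Existence.* The analytic implicit function theorem gives a locally unique solution $a(u,\tau)$ near each $(0,\tau)$. By local uniqueness and the continuity of $\varphi_\tau$, these solutions patch together on a neighbourhood of $\{0\}\times\mathcal K$. In particular, $J$ is a convergent power series in $u$ with leading term $\omega_\tau$.

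*Smoothness.* The one-form $a$ solves the quasilinear system $*\,d\Psi(J)+dd^*a=0$, which is elliptic. Indeed, suppose its symbol at a covector $k\ne0$ annihilates $a$. Contracting with $k$ gives $k\cdot a=0$. Then (10) gives $k\wedge*_J(k\wedge a)=0$, so $a$ is parallel to $k$, and $a=0$. Schauder estimates on rescaled annuli now give $a\in C^\infty_{-5/2}$.

*Rotation.* By (8), $\Phi\to0$ at infinity. By (4), $h=(1-e^{2\Phi})/u^2$ is superharmonic, and it is not identically zero because $[F_3]\ne0$. The strong minimum principle gives $h>0$ everywhere. The rotation therefore applies, and (3) is a smooth solution for $0<u<u_0(\tau)$.

As $u\to0$, the flux $F_3=d^c(J-\omega_\tau)/u$ has a finite limit, and so does $h$, by (4) and (c). The limit is a warped Calabi–Yau with $H_3=-*F_3$, which is the analogue of the KS point.

### F. A class of examples

We need manifolds that have both flux and compact divisors. Take the following data:

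- a convex lattice polygon $\Delta_0$ with primitive edges and $g\ge1$ interior lattice points;
- $m\ge1$ segments $\Delta_j=[0,e_j]$, with $e_j\in\mathbb Z^2$ primitive, not parallel to each other or to an edge of $\Delta_0$;
- distinct non-zero complex numbers $\epsilon_1,\dots,\epsilon_m$.

The Minkowski sum $\Delta_0+\dots+\Delta_m$ has primitive edges. It is the toric diagram of an isolated singularity $C$, which carries a Calabi–Yau cone metric [21]. For $w\in\mathbb Z^2$ put $\ell_j(w)=-\min_{p\in\Delta_j}\langle w,p\rangle$. Altmann's deformation of $C$ [14], presented as in [22], is the affine variety $W$ with coordinate ring

$$
\bigoplus_{w\in\mathbb Z^2}\zeta_1^{w_1}\zeta_2^{w_2}\;t^{\ell_0(w)}\prod_{j=1}^m(t-\epsilon_j)^{\ell_j(w)}\;\mathbb C[t]. \tag{12}
$$

Appendix B shows that $W$ has a crepant resolution $X$ with the following properties.

- $X$ is AC Calabi–Yau with cone $C$, and it has $g$ compact divisors.
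- $H_3(X,\mathbb Z)=\mathbb Z^m$. On a basis $\Gamma_j$, the periods $\Pi_j=\int_{\Gamma_j}\Omega$ are a fixed non-zero multiple of $\epsilon_j$.
- The map $H^3(X,\mathbb R)\to H^3(Y,\mathbb R)$ is injective. We may therefore impose $\int_{\Gamma_j}F_3=4\pi^2N_j$ for any integers $N_j$, not all zero.
- There is a $\tau^0$ with positive entries such that $s\tau^0\in\mathcal K$ for all $s\ge0$ (Appendix C).

Any $g$ and $m$ can occur: take for $\Delta_0$ the triangle with vertices $(1,0),(0,1),(-g,-g)$. The simplest case is $g=m=1$ with $e_1=(1,0)$. Then $C$ has the pentagonal diagram $(-1,-1),(0,-1),(2,0),(1,1),(0,1)$, and $X$ contains one three-cycle and one divisor $D=\mathbb P^2$.

## III. Short-distance physics: the three VEVs

### A. The cascade, and the VEVs of dimension 2 and 3

From (6) and (8), $F_3=\vartheta\wedge b+O(r^{-3-\delta})$ and $h=O(r^{-7/2})$. Equation (4) reads $\Delta_Jh=|b|^2r^{-6}+O(r^{-6-\delta})$, where $|b|$ is the norm on $Y$.

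Let $\langle|b|^2\rangle$ be the average over $Y$, and let $h_0$ solve $\Delta_Yh_0=|b|^2-\langle|b|^2\rangle$. Note that $\Delta_C(r^{-4}\log r)=4r^{-6}$. We subtract the resulting particular solution and apply (b) to the remainder. For a suitable additive constant in $h_0$,

$$
h=\frac1{r^4}\Big(\tfrac14\langle|b|^2\rangle\log r+h_0\Big)+O(r^{-4-\delta}). \tag{13}
$$

This is the behaviour of a duality cascade [23]. There is no constant term, which would be the dimension-8 deformation discussed in [5]. As a check, on the conifold $|b|^2=81N_c^2/2$, and (13) gives the KS coefficient $81N_c^2/8$.

The unwarped metric contains the term $u\,b\log r$, of relative size $u\,r^{-2}\log r$. This is the dimension-2 VEV that distinguishes the baryonic branch from KS. On the conifold it is the mode $\tilde g$ of [5], with $u=2/(9c_+)$.

The dimension-3 VEVs are the gaugino condensates, which are the periods $\Pi_j$ in the standard dictionary [24]. Our construction never changes $\Omega$, so they do not depend on $u$ or $\tau$.

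### B. The dimension-6 VEV

We now compare two solutions with the same $u$. Put $c=a(u,\tau)-a(u,0)\in\mathcal X$. Subtracting the two copies of (11) gives

$$
d*dc=d\Big[L(\kappa_\tau)+\mathcal E\big(\kappa_\tau+(dc)^{1,1}\big)\Big],\qquad d^*c=0 . \tag{14}
$$

Here $\mathcal E\in C^1_{-7/4}$ is the average of $Q'$ along the segment joining the two solutions. So $c\in C^2_\beta$ implies $\Delta c\in C^0_{\beta-2-7/4}$. By (b), we can lower the weight of $c$ until we meet a root $\lambda$. There $c$ has a leading term $c_\lambda$, which is homogeneous, harmonic and co-closed on $C$.

For $-5\le\lambda\le-5/2$, any homogeneous one-form can be written as

$$
c_\lambda=r^{\lambda+1}\gamma+d(r^{\lambda+1}f),
$$

with $\gamma$ a one-form and $f$ a function on $Y$. The equation $d^*dc_\lambda=0$ becomes

$$
d_Y^*\gamma=0,\qquad \Delta_Y\gamma=(\lambda+1)(\lambda+3)\,\gamma .
$$

Since $\mathrm{Ric}_Y=4g_Y$, Bochner's formula gives $\Delta_Y\ge8$ on co-closed one-forms, with equality exactly for Killing forms. For $\lambda>-5$ this forces $\gamma=0$. Then $d^*c_\lambda=0$ makes $r^{\lambda+1}f$ a harmonic function with rate in $(-4,0)$, so $f=0$ as well.

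After finitely many steps we reach $\lambda=-5$, where $\gamma$ is Killing and $f$ is constant. Hence

$$
\begin{aligned}
c&=r^{-4}\gamma+f\,d(r^{-4})+O(r^{-5-\delta}),\\
J(u,\tau)-J(u,0)&=\big(d(r^{-4}\gamma)\big)^{1,1}+O(r^{-6-\delta}).
\end{aligned}\tag{15}
$$

Each step applies a bounded linear map to $(c,\Delta c)$. So $\gamma$, $f$ and the remainder are all analytic in $(u,\tau)$.

Thus $\tau$ changes nothing in the unwarped metric before order $r^{-6}$. In particular, it leaves the dimension-2 terms and the displayed terms of (13) fixed. We define the dimension-6 VEV, measured from the background $\tau=0$, as the Reeb component of $\gamma$:

$$
v_6(u,\tau)=\frac{6}{\mathrm{Vol}(Y)}\int_Y\langle\gamma,\vartheta\rangle\,\mathrm{vol}_Y . \tag{16}
$$

The rest of $\gamma$ lies along the other isometries of $Y$, and is determined by $(u,\tau)$.

This is the operator studied in [5]. The mode $\tfrac16v_6\,d(r^{-4}\vartheta)$ multiplies the metric on the Reeb fibre by $1-\tfrac23v_6r^{-6}$, and the metric on the base by $1+\tfrac13v_6r^{-6}$. The ratio of base to fibre is measured in [5] by $e^{2(x+3p)}$. Comparing with the expansion given there, with $z=1/r$, we find $v_6=-c_-/(192c_+^3)\simeq e^{4\rho_*}$, up to an additive constant.

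### C. A sum rule

Write $\partial_i=\partial/\partial\tau_i$. From (8), $e^{2\Phi}J^3=(\omega^3J^3)^{1/2}=e^{-2\Phi}\omega^3$. We differentiate this, and use the fact that $\Psi$ is closed and of type $(2,2)$:

$$
\tfrac23\,\partial_i(e^{-2\Phi})\,\omega^3=\partial_iJ\wedge\Psi=\kappa_i\wedge\Psi+d(\partial_ia\wedge\Psi).
$$

Now integrate over $r<R$. The first term on the right gives $-\int_{D_i}\Psi$. By (15), the boundary term tends to

$$
\int_Y\partial_i\gamma\wedge(\tfrac12d\vartheta)^2=\tfrac13\mathrm{Vol}(Y)\,\partial_iv_6 .
$$

We obtain, exactly in $u$,

$$
\boxed{\;\mathrm{Vol}(Y)\,\frac{\partial v_6}{\partial\tau_i}=3\int_{D_i}e^{2\Phi}J\wedge J+2\lim_{R\to\infty}\int_{r<R}\frac{\partial e^{-2\Phi}}{\partial\tau_i}\,\omega^3\;} \tag{17}
$$

At $u=0$ the dilaton vanishes, and the right-hand side is $3\int_{D_i}\omega_\tau^2>0$. Put $D_\tau=\sum_i\tau_iD_i$. Integrating along a ray in $\mathcal K$, and using analyticity in $u$, we get

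$$
\mathrm{Vol}(Y)\,v_6=3\,[\omega]^2\!\cdot D_\tau-3\,[\omega]\cdot D_\tau^2+D_\tau^3+O(u), \tag{18}
$$

uniformly on compact subsets of $\mathcal K$. At $u=0$ this agrees with the familiar way of finding the $r^{-6}$ term of a Calabi–Yau metric, by integrating the Monge–Ampère equation [20, Remark 2.2].

### D. Separation of scales

Take $X$ from Section II.F, with any $\epsilon_j$ and any fluxes $N_j$, and move along the ray $\tau=s\tau^0$. The divisor $-D_{\tau^0}$ is ample on each $D_i$ (Appendix B). Hence $D_{\tau^0}^3=\sum_i\tau^0_i\,D_{\tau^0}^2\cdot D_i>0$, and $v_6(0,s\tau^0)$ grows as $s^3$.

Given any number $M$, choose $s_1$ such that $v_6(0,s_1\tau^0)>M\max_j|\Pi_j|^2$. For all sufficiently small $u>0$, three things then hold:

- the smooth background exists for every $0\le s\le s_1$;
- $v_6$ increases strictly with $s$, by (17) and analyticity;
- $v_6$ exceeds $M\max_j|\Pi_j|^2$ at $s=s_1$.

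So $v_6$ can be dialled continuously over an arbitrarily large range, while $u$ and the $\Pi_j$ stay fixed. This is the regime $\rho_*\gg1$ of [5], now without a singularity.

In the simplest example, a line in $D=\mathbb P^2$ has area $A=A_0+3\tau$ in the metric $\omega_\tau$. Using $[\omega]^2\cdot D=A_0^2$, $[\omega]\cdot D^2=-3A_0$ and $D^3=9$, Eq. (18) becomes

$$
v_6=\frac{A^3-A_0^3}{3\,\mathrm{Vol}(Y)}+O(u). \tag{19}
$$

The normalization can be checked without flux. Calabi's metric on the resolution of $\mathbb C^3/\mathbb Z_3$ is $\tfrac12d\big[(r^6+v)^{1/3}\vartheta\big]$. It has $A=\pi v^{1/3}$ and $\mathrm{Vol}(Y)=\pi^3/3$, so indeed $v=A^3/(3\,\mathrm{Vol}(Y))$.

## IV. Long-distance physics: regularity and Wilson loop

### A. Absence of singularities

The form $J$ is smooth and positive on all of $X$, and the functions $h$ and $e^{2\Phi}$ are smooth and positive. Every field in (3) is therefore smooth. At large $r$, (13) shows that the metric approaches $AdS_5\times Y$, with a squared radius that grows as $(\log r)^{1/2}$. All curvature invariants are thus bounded, including the square of the Riemann tensor, which diverges in [5].

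The replacement $(\eta,u)\to(n\eta,u/n)$ leaves $J$ and $\Phi$ unchanged. It multiplies the fluxes $N_j$ by $n$ and the warp factor by $n^2$. After a rescaling of $x^\mu$, the ten-dimensional metric is multiplied by $n$. For any fixed ratio of scales, the curvature in string units is therefore uniformly small at large flux.

### B. Wilson loop and confinement

We follow the prescription of [25], in units where the fundamental string has unit tension. Consider a static string whose ends lie at the same point $p\in X$ and are separated by $L_{QQ}$ along $x$. It does not couple to $B_2$, which has only internal legs. Using the string-frame metric and $e^{2\Phi}/h=h^{-1}-u^2$, its energy is

$$
E=\int\sqrt{(h^{-1}-u^2)\,dx^2+e^{2\Phi}ds_J^2}\;.
$$

The function $h$ is positive and decays, so it has a maximum at some point $p_0$. Since $e^{2\Phi(p_0)}>0$,

$$
\sigma\equiv\big(h(p_0)^{-1}-u^2\big)^{1/2}>0 . \tag{20}
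$$

Every configuration has $E\ge\sigma L_{QQ}$. For an upper bound, take the string that runs from $p$ to $p_0$, extends along $x$, and returns. As $e^\Phi<1$, the minimal energy satisfies

$$
\sigma L_{QQ}\le E_{QQ}\le\sigma L_{QQ}+2\,\mathrm{dist}_J(p,p_0).
$$

The potential is asymptotically linear, with tension $\sigma$.

## V. Conclusions

We have shown that every AC Calabi–Yau threefold whose flux reaches infinity has a smooth baryonic branch near its KS-like point. When the threefold contains compact divisors, the branch has further moduli that act as a dimension-6 VEV. This VEV is independent of the VEVs of dimension 2 and 3, it obeys the sum rule (17), and in the toric examples it can be made parametrically large. The backgrounds have the three VEVs and the UV behaviour sought in [5], with no IR singularity.

The result has three limitations. First, the dual theory is the cascading quiver of a cone other than the conifold, and we have used the standard dictionary to identify its operators. Second, the bound $u_0(\tau)$ is not shown to be uniform as $\tau\to\infty$. We have not reached the far end of the branch, where the conifold solutions approach [2]. Third, we have not determined whether the first-order transition of the Wilson loop found in [5] persists, or whether the spectrum contains a light dilaton. Both questions can now be posed on smooth backgrounds, with no boundary condition to be chosen at a singularity.

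## Appendix A: The flux form

Here we prove (5) and (6). Harmonic forms on cones are treated in general in [19, Appendix A].

*Two-forms on the cone.* Let $\varpi$ be $r^{-2}$ times an eigenform of $S$ with eigenvalue $\mu$, of unit $L^2$ norm at $r=1$. Let $\chi$ be a compactly supported function of $s=\log r$. Then

$$
\|d(\chi\varpi)\|^2+\|d^*(\chi\varpi)\|^2=\int\big(\chi'^2+(\mu+4)\chi^2\big)\,ds .
$$

Take $\chi=1$ on a long interval, with cutoffs of fixed shape at the ends. This shows that $\mu\ge-4$, so all roots are real. It also shows that $d\varpi=d^*\varpi=0$ when $\mu=-4$.

In that case write $\varpi=b+d\log r\wedge\gamma$. The equations give $d_Yb=d_Y\gamma=d_Y^*\gamma=0$ and $d_Y^*b=\pm2\gamma$. Since $\mathrm{Ric}_Y>0$, we get $\gamma=0$, and $b$ is harmonic. Conversely, every harmonic $b$ gives such a form. The harmonic forms of rate $-2$ on $C$ are therefore $b\log r+b'$, and they span a space of dimension $2b_2(Y)$.

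On a Calabi–Yau threefold, $\Delta$ preserves the decomposition of a two-form into its trace, its primitive $(1,1)$ part and its $(2,0)+(0,2)$ part. The last is identified with a one-form by $\Omega$. Functions and one-forms have no root at $-2$, so $b$ is primitive of type $(1,1)$. It follows that $\vartheta\wedge b=\pm*_Yb$.

*Harmonic forms on $X$.* Let $\mathcal H_\pm$ be the kernels of $\Delta$ on two-forms at the weights $-2\pm\delta$. By (a), the indices at these weights are $\pm(\dim\mathcal H_+-\dim\mathcal H_-)$, and they differ by $2b_2(Y)$. By (b), each $\eta\in\mathcal H_+$ has the expansion (6). The pairs $(b,b')$ that occur thus form a space of dimension $\dim\mathcal H_+-\dim\mathcal H_-=b_2(Y)$.

For $\eta\in\mathcal H_+$, the trace $\Lambda\eta$, the $(2,0)$ part and $d^*\eta$ are decaying harmonic functions or one-forms. They vanish by (c). The Kähler identities then give $\Lambda\,dd^c\eta=\pm\Delta\eta=0$. In complex dimension three, $\Lambda$ is injective on four-forms, so $dd^c\eta=0$. This proves (5).

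*Which fluxes occur.* Let $V^p$ be the image of $H^p(X,\mathbb R)\to H^p(Y,\mathbb R)$. Poincaré duality gives $\dim V^2+\dim V^3=b_2(Y)$.

If $b=0$, then $d\eta=O(r^{-3-\delta})$. Integration by parts gives $\int_{r<R}|d\eta|^2=O(R^{-\delta})$. So $\eta$ is closed and $[b']\in V^2$. The forms $b$ that occur therefore span a space of dimension at least $b_2(Y)-\dim V^2=\dim V^3$.

On the other hand, $d^c\eta$ is closed on $X$, so $[\vartheta\wedge b]\in V^3$. The map $b\mapsto[\vartheta\wedge b]=\pm[*_Yb]$ is injective. Every class in $V^3$ therefore occurs.

## Appendix B: Details about the examples

*The resolution.* For $\epsilon_j=0$, (12) is the coordinate ring of $C$. For distinct non-zero $\epsilon_j$, the factors $t-\epsilon_j$ are invertible near $t=0$. There $W$ coincides with the toric cone over $\Delta_0$. Near $t=\epsilon_j$ it coincides with the toric variety of the segment $\Delta_j$, which is the smooth space $\{y_1y_2=t-\epsilon_j\}\times\mathbb C^*$.

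So $W$ has a single singular point. We resolve it by successive star subdivisions of $\Delta_0$ at all its interior lattice points. This gives a smooth toric crepant resolution $T$ of the cone over $\Delta_0$, and hence a projective crepant resolution $\pi:X\to W$. The $g$ compact divisors correspond to the interior points. In each subdivision, minus the new divisor is relatively ample. Therefore $-D_{\tau^0}$ is $\pi$-ample for suitable positive integers $\tau_i^0$.

*The metric.* We use [11, Theorem A]. It states that if $W$ is a deformation of negative $\xi$-weight of $C$, where $\xi$ is the Reeb field, and $X\to W$ is a Kähler crepant resolution, then every class that is positive on all subvarieties of the exceptional set contains an AC Calabi–Yau metric with cone $C$.

For the weight condition it suffices to have an irreducible affine family over $\mathbb C$, with central fibre $C$ and general fibre $W$, with the following property. Rational approximations to $\xi$ must generate $\mathbb C^*$-actions that contract the family to the apex, and that act on the base with weight bounded below by a positive constant.

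To obtain this family, replace $\epsilon_j$ by $\varsigma\epsilon_j$ and $\mathbb C[t]$ by $\mathbb C[t,\varsigma]$ in (12). The resulting ring is a domain, and it is free over $\mathbb C[\varsigma]$. Give $\varsigma$ the same torus weight as $t$. All weights in the ring are then weights of functions on $C$, and only the constants have weight zero. So every vector near $\xi$ contracts the family. Finally, $t$ and $\varsigma$ have $\xi$-weight 3, because $dt\wedge d\log\zeta_1\wedge d\log\zeta_2$ is the holomorphic volume form of $C$. The theorem therefore applies, for example to a $\pi$-ample class.

The same expression defines a nowhere-vanishing three-form on $X$, asymptotic to that of the cone. Its ratio to $\Omega$ is a bounded holomorphic function, and hence a constant.

*Topology.* The map $t:X\to\mathbb C$ has generic fibre $(\mathbb C^*)^2$, which is homotopic to a two-torus. The preimage of a disc around $0$ is homotopic to $T$. The preimage of a disc around $\epsilon_j$ is homotopic to a solid torus, in which the circle $e_j$ is filled in. The two-torus is null-homotopic in $T$, since it can be shrunk to a torus-fixed point. Thus

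$$
X\simeq T\vee\bigvee_{j=1}^m(S^2\vee S^3).
$$

The cycle $\Gamma_j$ is swept out by the torus along a path from a fixed point of $T$ to the curve $y_1=y_2=0$ over $\epsilon_j$. The period of $dt\wedge d\log\zeta_1\wedge d\log\zeta_2$ on it is $(2\pi i)^2\epsilon_j$.

Let $\Delta_0$ have $n_0$ edges. Then $T$ has no odd homology, $b_4(T)=g$ and $b_2(T)=g+n_0-3$. The diagram of $C$ has $n_0+2m$ edges, so $b_2(Y)=n_0+2m-3$ [26]. Since $H^1(Y,\mathbb R)=0$, the kernel of $H^2(X)\to H^2(Y)$ is $H_c^2(X)\cong H_4(X)$. Hence

$$
\dim V^2=b_2(X)-g=n_0-3+m,\qquad \dim V^3=b_2(Y)-\dim V^2=m=b_3(X).
$$

The restriction $H^3(X,\mathbb R)\to H^3(Y,\mathbb R)$ is therefore injective.

## Appendix C: The range of the blow-up parameter

We show that $s\tau^0\in\mathcal K$ for all $s\ge0$. Let $Z$ be the exceptional set of $\pi$.

Since $W$ is affine and $-D_{\tau^0}$ is $\pi$-ample, a power of $\mathcal O(-D_{\tau^0})$ is globally generated. So $\kappa_{\tau^0}+dd^c\psi_1\ge0$ for some smooth function $\psi_1$. Cutting off $\psi_1$ gives a compactly supported form $\tilde\kappa=\kappa_{\tau^0}+dd^c(\chi\psi_1)$, which is non-negative near $Z$.

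For large $r$, the function $r$ is strictly plurisubharmonic. Composing it with a convex non-decreasing function gives a plurisubharmonic function $f_1$ on $X$ that equals $r$ outside a compact set. Let $f_2$ be the pull-back of the squared norm under an affine embedding of $W$, cut off in the region where $f_1=r$. For a large constant $K$, the function $f=Kf_1+f_2$ is plurisubharmonic, strictly so outside $Z$, and equal to $Kr$ near infinity.

It follows that $s\tilde\kappa+K'dd^cf\ge0$ on $X$ for $K'$ large. Now cut off $f$ in the region $R\le r\le2R$. There, $dd^c$ of the cut-off function is $O(1/R)$. For large $R$, adding $\omega$ gives a positive form. This form differs from $\omega+\kappa_{s\tau^0}$ by $dd^c$ of a compactly supported function, as required.
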